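\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Extremal charge lattices of compact unitary conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular invariance argument for the sublattice weak gravity conjecture assumes that charges are quantised, and it gives no bound on the index of the sublattice. We remove the assumption and bound the index. In any compact unitary two-dimensional conformal field theory, the charges that saturate the Sugawara bound for a maximal set of commuting currents are shown to form a lattice of full rank. Its determinant is bounded explicitly in terms of the central charges and the light spectrum. The proof uses only the torus partition function and the branching rules of the Heisenberg coset.
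\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Abelian currents impose a lower bound on conformal weights. In a unitary theory with canonically normalised currents, a state of charge $Q=(Q_L,Q_R)$ has $L_0\ge\frac12Q_L^2$ and $\bar L_0\ge\frac12Q_R^2$. We call $Q$ \emph{extremal} if some state of this charge saturates both inequalities. Heidenreich--Reece--Rudelius \cite{HRR} and Montero--Shiu--Soler \cite{MSS} observed that if the charges form a lattice, then modular invariance makes every vector of the dual lattice extremal. This observation underlies the sublattice weak gravity conjecture, see \cite{HHRR} for a review, and its derivation for the perturbative bosonic string \cite{HL}.

The argument leaves two problems open. The first is whether the charges must form a lattice at all. This is assumed in \cite[Sec.~3.2]{HL}. Benjamin--Ooguri--Shao--Wang \cite[Sec.~3.1]{BOSW} deduce it from Noether's theorem together with the hypothesis, taken from Harlow--Ooguri \cite{HO}, that the theory is finitely generated, and they ask whether this hypothesis can be relaxed. They also point out that the modular crossing equation has solutions with continuous spectra and no non-zero extremal charge. For strongly rational vertex operator algebras, the required lattice is known to exist \cite{Mason}, but the proof depends on rationality.

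The second problem is how sparse the extremal charges can be. A sublattice of uncontrolled index need not contain any light charged state, and knowing that the symmetry group is compact does not limit the index. As far as we know, no general bound has been proved. We address both problems, without assuming rationality, finite generation or any form of Noether's theorem.

\subsection{Heisenberg cosets and spectral flow}

The state space decomposes into Fock spaces for the currents, tensored with multiplicity spaces that carry a coset Virasoro action. For vertex operator algebras, such decompositions and their relation to lattice extensions are studied in \cite{CKLR}. A charge is extremal precisely when its multiplicity space contains a state of coset weights $(0,0)$. Spectral flow translates the charges of the Fock spaces and leaves the multiplicity spaces alone.

Once the Fock characters are removed, modular covariance becomes a Poisson summation formula whose coefficients are the coset characters. That a summation formula with suitable integer coefficients must come from a lattice is a familiar theme in harmonic analysis \cite{Cordoba}, and Dirac combs also underlie the recent classification of $c=1$ theories \cite{EL}. Here, the coefficients are power series and their support may be dense. Positivity still shows that the extremal charges form a discrete group, but it does not show that this group is non-zero.

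\subsection{Almost periods and descendants}

The additional input is that the spectrum is discrete. By the pigeonhole principle, a definite proportion of all spectral flows then change the light spectrum very little. After such a flow, some state must take the place of the vacuum. If its coset weights are not exactly zero, then it has a non-zero descendant of level one, and this descendant looks like an extra conserved current. A related passage from light operators to currents appears in the work of Ooguri--Wang on infinite-distance limits \cite{OW}.

When the currents were maximal to begin with, there is nothing in the original spectrum for this descendant to approximate. The replacement vacuum is therefore exactly extremal. We implement this reasoning with a single explicit test function, which makes it quantitative.

\subsection{Outline and Results}

Section~\ref{sec:spectra} lists our hypotheses and defines two parameters. The integer $N$ counts the Heisenberg primaries of dimension at most $1+\frac{1}{12}(c+\bar c)$. The \emph{gap} $\delta\in(0,\frac1{16}]$ measures how far the primaries of spin $\pm1$ are from being neutral conserved currents. A gap exists whenever the set of currents is maximal. Section~\ref{sec:poisson} derives the summation formula and shows that the set $\Lambda$ of extremal charges is a discrete group.

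The main result is proved in Section~\ref{sec:flow}. \emph{For a maximal set of commuting currents with gap $\delta$, the group $\Lambda$ is a lattice of full rank and}
\begin{equation}\label{eq:main}
 \log\det\Lambda\le B,\qquad\text{where}\quad B=\bigl(2^{48}N\bigr)^{(c+\bar c+12)/(3\delta)}.
\end{equation}
Here, $\det\Lambda$ is the square of the covolume. We also prove an approximate version for arbitrary sets of currents. It shows that the vanishing of the twist gap, obtained in \cite{BOSW} from compactness of the symmetry group, follows from modular covariance and discreteness alone.

Operator products enter only in Section~\ref{sec:lattices}. There, locality is used to show that the set of all charges is exactly the dual lattice $\Lambda^*$. Charges are thus quantised, and \eqref{eq:main} bounds the index of the extremal sublattice. We finish with three examples. They show that maximality is necessary, that the index is unbounded among theories with $c<3$, and that charge quantisation, unlike \eqref{eq:main}, does not follow from the torus partition function.

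The number $B$ is very large. In particular, \eqref{eq:main} does not establish the stronger expectation that critical string vacua always have a superextremal sublattice whose index is of order one.

\section{Spectra with abelian currents}\label{sec:spectra}

\subsection{Algebraic preliminaries}

Let $\HH$ be a complex inner product space that is a direct sum of joint eigenspaces of $L_0$ and $\bar L_0$. We suppose that it carries a unitary action of the Virasoro algebra of central charge $c$, extended by $n$ currents:
\begin{equation}
 [J^i_k,J^j_l]=k\,\delta_{i,j}\delta_{k+l,0},\qquad [L_k,J^i_l]=-lJ^i_{k+l},\qquad (J^i_k)^\dagger=J^i_{-k},\qquad L_k^\dagger=L_{-k}.
\end{equation}
It also carries a commuting action of the same type, with generators $\bar L_k$ and $\bar J^i_k$, central charge $\bar c$ and $\bar n$ currents. We assume that $r=n+\bar n\ge1$ and put $\kappa=\frac1{24}(c+\bar c)$.

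The \emph{charges} are the joint eigenvalues of $(J_0,\bar J_0)$. They form a subset $\Gamma$ of $E=\RR^n\oplus\RR^{\bar n}$. We equip $E$ with Lebesgue measure and with the forms
\begin{equation}
 |x|^2=x_L^2+x_R^2,\qquad x\cdot y=x_Ly_L-x_Ry_R,
\end{equation}
where juxtaposition denotes the Euclidean product on each summand. Dual lattices and Fourier transforms are taken with respect to $x\cdot y$. The partition function is
\begin{equation}
 Z(\tau,\bar\tau;z,\bar z)=\tr_{\HH}\Bigl[e^{2\pi\ii(\tau(L_0-c/24)+zJ_0)}\,e^{-2\pi\ii(\bar\tau(\bar L_0-\bar c/24)+\bar z\bar J_0)}\Bigr].
\end{equation}

We call $\HH$ a \emph{spectrum} if it satisfies the following conditions.
\begin{itemize}
 \item The operators $L_0$ and $\bar L_0$ are non-negative, their joint kernel is one-dimensional, and the eigenvalues of $L_0-\bar L_0$ lie in $\frac12\ZZ$.
 \item The trace of $e^{-2\pi t(L_0+\bar L_0)}$ is finite for every $t>0$.
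 \item For $\tau$ in the upper half-plane, $\bar\tau$ its conjugate and $(z,\bar z)\in E$, we have
 \begin{equation}\label{eq:S}
  Z\Bigl(-\frac1\tau,-\frac1{\bar\tau};\frac z\tau,\frac{\bar z}{\bar\tau}\Bigr)=e^{\pi\ii(z^2/\tau-\bar z^2/\bar\tau)}\,Z(\tau,\bar\tau;z,\bar z).
 \end{equation}
\end{itemize}
These are the standard genus-one properties of a compact unitary theory with abelian currents, see \cite{BDFK} and \cite[Eq.~(2.5)]{BOSW}. Half-integer spins are allowed so that Neveu--Schwarz sectors of fermionic theories are included. Nothing is assumed about $\Gamma$.

\subsection{Branching rules}

As $L_0$ and $\bar L_0$ are bounded below, the structure theorem for Heisenberg modules \cite[Thm.~1.7.3]{FLM} gives
\begin{equation}\label{eq:branch}
 \HH\cong\bigoplus_{Q\in\Gamma}\FF_Q\otimes\MM_Q.
\end{equation}
Here, $\FF_Q$ is the Fock space of charge $Q$ and $\MM_Q$ consists of the vectors of charge $Q$ that are annihilated by all positive modes of the currents. We call these vectors \emph{primaries} and set $\MM_Q=0$ for $Q\notin\Gamma$.

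Subtracting the Sugawara operators from $L_k$ and $\bar L_k$ yields commuting unitary Virasoro actions $L'_k$ and $\bar L'_k$ on each $\MM_Q$. Their central charges are $c'=c-n$ and $\bar c'=\bar c-\bar n$. These are non-negative, as one sees from the norms of the level-two descendants of the vacuum. If $L'_0w=hw$, then
\begin{equation}\label{eq:norm}
 \|L'_{-1}w\|^2=\|L'_1w\|^2+2h\|w\|^2.
\end{equation}
Were $h$ negative, repeated application of $L'_1$ would lower $L_0$ indefinitely. Hence $h\ge0$, and $L'_{-1}$ is injective on each eigenspace with $h>0$. The same holds for the barred operators. In particular, $|Q|^2\le2(L_0+\bar L_0)$ on $\HH$, so $Z$ converges for all complex $z$ and $\bar z$.

Fix a basis $W$ of $\bigoplus_Q\MM_Q$ consisting of joint eigenvectors. Each $w\in W$ has a charge $Q_w$ and \emph{coset weights} $h_w,\bar h_w\ge0$. Its dimension and spin are
\begin{equation}\label{eq:dimspin}
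 \Delta_w=h_w+\bar h_w+\tfrac12|Q_w|^2,\qquad j_w=h_w-\bar h_w+\tfrac12Q_w\cdot Q_w\in\tfrac12\ZZ.
\end{equation}
The set of extremal charges and the number of light primaries are
\begin{equation}
 \Lambda=\{Q_w: h_w=\bar h_w=0\},\qquad N=\#\{w\in W:\Delta_w\le2\kappa+1\}\ge1.
\end{equation}

We say that the currents are \emph{maximal} if $\MM_0$ has no non-zero vector of weights $(1,0)$ or $(0,1)$. In a conformal field theory, such a vector would be a further current commuting with the given ones. Maximality is therefore achieved by choosing a Cartan subalgebra of the Lie algebra of all currents.

A \emph{gap} is a number $\delta\in(0,\frac1{16}]$ such that, for all $w\in W$,
\begin{equation}\label{eq:gap}
 j_w=1\ \Longrightarrow\ \bar h_w+\tfrac12|Q_w|^2\ge\delta,\qquad
 j_w=-1\ \Longrightarrow\ h_w+\tfrac12|Q_w|^2\ge\delta.
\end{equation}
Maximal currents always have a gap. Indeed, a primary of spin $1$ with $\bar h_w+\frac12|Q_w|^2\le1$ has $\Delta_w\le3$, so there are only finitely many of them. For such a primary, $\bar h_w+\frac12|Q_w|^2$ vanishes only if $w$ is neutral with weights $(1,0)$. The argument for spin $-1$ is the same.

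\section{Characters and Poisson summation}\label{sec:poisson}

\subsection{The summation formula}

For $a,b>0$ and $Q\in E$, define the coset character
\begin{equation}
 \chi_Q(a,b)=\tr_{\MM_Q}e^{-2\pi a(L'_0-c'/24)-2\pi b(\bar L'_0-\bar c'/24)}\ge0.
\end{equation}
Both sides of \eqref{eq:S} are holomorphic when $\tau$ and $\bar\tau$ range independently over the upper and lower half-planes. Since they agree when $\bar\tau$ is conjugate to $\tau$, they agree everywhere. We may thus put $\tau=\ii a$, $\bar\tau=-\ii b$ and $(z,\bar z)=u\in E$. Inserting \eqref{eq:branch} and cancelling the Dedekind functions in the Fock characters, using $\eta(\ii/a)=\sqrt a\,\eta(\ii a)$, we obtain
\begin{equation}\label{eq:raw}
 a^{-n/2}b^{-\bar n/2}\sum_Q\chi_Q\bigl(\tfrac1a,\tfrac1b\bigr)e^{-\pi(Q_L-u_L)^2/a-\pi(Q_R-u_R)^2/b}
 =\sum_Q\chi_Q(a,b)e^{-\pi aQ_L^2-\pi bQ_R^2}e^{2\pi\ii u\cdot Q}.
\end{equation}

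The widths of the Gaussians in \eqref{eq:raw} are tied to $a$ and $b$. To free them, introduce
\begin{equation}
 \mu_{a,b}=\sum_Q\chi_Q(a,b)\,\delta_Q,\qquad G(x)=e^{-\pi ax_L^2-\pi bx_R^2},\qquad \widehat g(y)=\int_Eg(x)e^{2\pi\ii x\cdot y}\,dx,
\end{equation}
where $\delta_Q$ is the unit point mass at $Q$. Then, \eqref{eq:raw} reads $\widehat G*\mu_{1/a,1/b}=\widehat{G\mu_{a,b}}$. Its right-hand side is bounded in $u$, so the positive measure $\mu_{1/a,1/b}$ gives uniformly bounded mass to unit balls. As $a$ and $b$ are arbitrary, all these measures are tempered.

It follows that $\widehat G*(\mu_{1/a,1/b}-\widehat\mu_{a,b})=0$. Because $G$ vanishes nowhere, we conclude that $\widehat\mu_{a,b}=\mu_{1/a,1/b}$ for all $a,b>0$. Testing against a translated Gaussian now gives
\begin{equation}\label{eq:poisson}
 \sum_Q\chi_Q(a,b)\,e^{-\pi s|Q-u|^2}=s^{-r/2}\sum_Q\chi_Q\bigl(\tfrac1a,\tfrac1b\bigr)\,e^{-\pi|Q|^2/s}\,e^{2\pi\ii u\cdot Q},
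\end{equation}
for all $a,b,s>0$ and $u\in E$. Both sums converge absolutely.

\subsection{Extremal charges}

The right-hand side of \eqref{eq:poisson} is a positive-definite function of $u$, and this property survives pointwise limits. Letting $s\to\infty$, dominated convergence shows that $u\mapsto\chi_u(a,b)$ is positive-definite. We next put $b=a$, multiply by $e^{-2\pi a(c'+\bar c')/24}$ and let $a\to\infty$. The limit is the positive-definite function
\begin{equation}
 d(u)=\#\{w\in W:Q_w=u,\ h_w=\bar h_w=0\}.
\end{equation}

Uniqueness of the vacuum gives $d(0)=1$. Hence $d\le1$, so $d$ is the indicator function of $\Lambda$. Write $d(u)=\langle\xi,U(u)\xi\rangle$, where $\xi$ is a unit vector in a unitary representation $U$ of the abstract group $E$. Then, $\Lambda$ is the stabiliser of $\xi$ and so is a subgroup. Each ball contains only finitely many of its elements, because $\lambda\in\Lambda$ is carried by a state of dimension $\frac12|\lambda|^2$. Thus, \emph{$\Lambda$ is a discrete subgroup of $E$ and each $\lambda\in\Lambda$ is carried by exactly one $w\in W$ with coset weights $(0,0)$.}

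\subsection{Counting primaries}

We shall need to control $P(t)=\sum_we^{-2\pi t\Delta_w}$ in terms of $N$. Putting $a=b=s=t\ge1$ and $u=0$ in \eqref{eq:poisson} yields
\begin{equation}\label{eq:cardy}
 P(1/t)=t^{r/2}e^{2\pi(t-1/t)(\kappa-r/24)}P(t)\le e^{2\pi\kappa t}P(t),
\end{equation}
where we used $\kappa\ge r/24$ and $\frac12\log t\le\pi t/12$.

We now separate light and heavy states, following Hartman--Keller--Stoica \cite{HKS}. The primaries with $\Delta_w>2\kappa+1$ contribute at most
\begin{equation}
 e^{-3\pi(2\kappa+1)}P(1/2)\le e^{-2\pi\kappa-3\pi}P(2)\le\tfrac12P(2)
\end{equation}
to $P(2)$, while the others contribute at most $N$. Combining this with \eqref{eq:cardy}, we arrive at
\begin{equation}\label{eq:count}
 P(2)\le2N,\qquad P(1/t)\le2Ne^{2\pi\kappa t}\quad(t\ge2).
\end{equation}

\section{Extremal states from spectral flows}\label{sec:flow}

\subsection{Generalities}

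Fix $\delta\in(0,\frac1{16}]$. It need not be a gap until Section~\ref{sec:maximal}. Let $B$ be as in \eqref{eq:main} and set
\begin{equation}
 m=\Bigl\lceil\frac{47+\log_2N}{\delta}\Bigr\rceil,\qquad s=\frac{m\log2}{2\pi},\qquad\varepsilon=\frac1{12\cdot8^m}.
\end{equation}
These choices satisfy
\begin{equation}\label{eq:numbers}
 s\ge4,\qquad 2^{-\delta(m-20)}\le\frac{2^{-45}}{N},\qquad 2^{10}N^2\le2^m\le(2^{48}N)^{1/\delta}.
\end{equation}

For a function $f(h,\bar h,x)$ of two weights and a charge, and for $u\in E$, write
\begin{equation}
 \av{f}{u}=\sum_{w\in W}f(h_w,\bar h_w,Q_w-u).
\end{equation}
This is the sum of $f$ over the primaries after spectral flow by $u$. Our basic test functions are
\begin{equation}
 \psi=2^{-h-\bar h-|x|^2/2},\qquad e_{k,l}=2^{-kh-l\bar h-m|x|^2/2}\quad(m\le k,l\le2m),
\end{equation}
so that $e_{m,m}=\psi^m$. By \eqref{eq:poisson}, $\av{\psi^{20}}{u}$ is largest at $u=0$. As $20\log2>4\pi$, \eqref{eq:count} gives
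\begin{equation}\label{eq:twenty}
 \av{\psi^{20}}{u}\le\av{\psi^{20}}{0}\le P(2)\le2N.
\end{equation}

Next, apply \eqref{eq:poisson} with $a=ks/m$ and $b=ls/m$, both of which lie in $[s,2s]$. The result is
\begin{equation}
 \av{e_{k,l}}{u}=s^{-r/2}e^{-2\pi[(a-1/a)c'+(b-1/b)\bar c']/24}\sum_we^{-2\pi(h_w/a+\bar h_w/b+|Q_w|^2/(2s))}\,e^{2\pi\ii u\cdot Q_w}.
\end{equation}
The prefactor is at most $1$. The modulus of each summand is at most $p_w^2$, where $p_w=e^{-\pi\Delta_w/(2s)}$. Consequently,
\begin{equation}\label{eq:stable}
 \bigl|\av{e_{k,l}}{u}-\av{e_{k,l}}{0}\bigr|\le\omega(u),\qquad\text{where}\quad\omega(u)=\sum_wp_w^2\bigl|1-e^{2\pi\ii u\cdot Q_w}\bigr|.
\end{equation}
We call $u$ an \emph{almost period} if $\omega(u)\le\varepsilon$.

Almost periods are supplied by a weighted form of Dirichlet's pigeonhole argument. By \eqref{eq:count},
\begin{equation}
 S=\sum_wp_w=P\bigl(\tfrac1{4s}\bigr)\le2N\,2^{4\kappa m}.
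\end{equation}
For each $w$, cut $\RR/\ZZ$ into $k_w=\lceil2\pi Sp_w/\varepsilon\rceil$ equal half-open arcs. All but finitely many $k_w$ are equal to $1$. Recording which arc contains $u\cdot Q_w$, for every $w$, partitions $E$ into at most $K=\prod_wk_w$ Borel sets, which we call \emph{cells}. If $u$ and $u'$ lie in the same cell, then
\begin{equation}\label{eq:cell}
 \omega(u-u')\le\sum_wp_w^2\,\frac{2\pi}{k_w}\le\frac\varepsilon S\sum_wp_w=\varepsilon.
\end{equation}
The difference of two points of a cell is therefore an almost period. Finally, $\log\lceil y\rceil\le y$ for $y>0$, so \eqref{eq:numbers} bounds the number of cells:
\begin{equation}\label{eq:K}
 2\log K\le\frac{4\pi S^2}{\varepsilon}\le192\pi N^2\,2^{(8\kappa+3)m}\le2^{(8\kappa+4)m}\le B.
\end{equation}

\subsection{Arbitrary sets of currents}

Let $v\in E$. Two of the points $0,v,\dots,Kv$ share a cell, so $u=kv$ is an almost period for some integer $1\le k\le K$. The vacuum contributes $1$ to $\av{\psi^m}{0}$, hence \eqref{eq:stable} gives $\av{\psi^m}{u}\ge1-\varepsilon$. On the other hand, if $\psi(h_w,\bar h_w,Q_w-u)\le2^{-\delta}$ for every $w$, then \eqref{eq:numbers} and \eqref{eq:twenty} would give
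\begin{equation}
 \av{\psi^m}{u}\le2^{-\delta(m-20)}\av{\psi^{20}}{u}\le2^{-44}.
\end{equation}
This is a contradiction. We conclude that \emph{for every spectrum, every $\delta\in(0,\frac1{16}]$ and every $v\in E$, there are an integer $1\le k\le e^{B/2}$ and a primary $w$ such that}
\begin{equation}\label{eq:approx}
 h_w+\bar h_w+\tfrac12|Q_w-kv|^2<\delta.
\end{equation}

Suppose that $n\ge1$ and take $v=(v_L,0)$ with $|v|$ large. Then, $w$ has charge of norm at least $|v|-1$, and its $\bar L_0$-eigenvalue is less than $\delta$. Applying positive coset modes produces a vector with the same two properties that is also Virasoro primary. There are thus infinitely many charged Virasoro--Heisenberg primaries below any positive twist. This is the main conclusion of \cite{BOSW}, now with no hypothesis on the symmetry group.

\subsection{Maximal sets of currents}\label{sec:maximal}

Now suppose that $\delta$ is a gap. To detect descendants of level one, we use
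\begin{equation}
 \phi=4(1-2^{-h})\,\psi,\qquad\bar\phi=4(1-2^{-\bar h})\,\psi,\qquad\Psi=\psi^m-\phi^m-\bar\phi^m.
\end{equation}
For $h\ge0$, we have $0\le\phi\le4\psi$ and
\begin{equation}\label{eq:shift}
 \phi(h+1,\bar h,x)=(2-2^{-h})\,\psi(h,\bar h,x)\ge\psi(h,\bar h,x).
\end{equation}
By \eqref{eq:norm}, the multiplicity of the weights $(h+1,\bar h)$ in $\MM_Q$ is at least that of $(h,\bar h)$ whenever $h>0$. It follows from \eqref{eq:shift} that $\av{\phi^m}{u}$ is at least the contribution to $\av{\psi^m}{u}$ of the primaries with $h_w>0$. Likewise, $\av{\bar\phi^m}{u}$ is at least the contribution of those with $\bar h_w>0$. The remaining primaries are the extremal ones, so
\begin{equation}\label{eq:theta}
 \av{\Psi}{u}\le\theta(u),\qquad\text{where}\quad\theta(u)=\sum_{\lambda\in\Lambda}e^{-\pi s|\lambda-u|^2},
\end{equation}
for every $u\in E$.

We next estimate the left-hand side at $u=0$. Let $w\in W$ and put $y=\bar h_w+\frac12|Q_w|^2$. Then,
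\begin{equation}
 \phi(h_w,\bar h_w,Q_w)=g(h_w)\,2^{-y},\qquad\text{where}\quad g(h)=4\cdot2^{-h}(1-2^{-h}).
\end{equation}
The function $g$ increases on $[0,1]$ to its maximum $g(1)=1$ and decreases afterwards. If $y\ge\delta$, then $g(h_w)2^{-y}\le2^{-\delta}$. If $y<\delta$, then $j_w\neq1$ by \eqref{eq:gap}, while \eqref{eq:dimspin} gives $|h_w-j_w|\le y<\frac1{16}$. As $j_w\in\frac12\ZZ$, this forces $|h_w-1|>\frac7{16}$, whence
\begin{equation}
 g(h_w)\le\max\bigl\{g(\tfrac9{16}),g(\tfrac{23}{16})\bigr\}<0.94<2^{-1/16}.
\end{equation}
In both cases, $\phi(h_w,\bar h_w,Q_w)\le2^{-\delta}$. Using \eqref{eq:numbers} and \eqref{eq:twenty}, we obtain
\begin{equation}
 \av{\phi^m}{0}\le2^{-\delta(m-20)}\,4^{20}\,\av{\psi^{20}}{0}\le\tfrac1{16}.
\end{equation}
The same estimate holds for $\bar\phi$. Since $\av{\psi^m}{0}\ge1$, it follows that $\av{\Psi}{0}\ge\frac78$.

By the binomial theorem, $\Psi$ is a linear combination of the $e_{k,l}$ whose coefficients have absolute values summing to at most $1+2\cdot8^m\le3\cdot8^m$. If $u$ is an almost period, then \eqref{eq:stable} and \eqref{eq:theta} therefore give
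\begin{equation}\label{eq:half}
 \theta(u)\ge\av{\Psi}{0}-3\cdot8^m\varepsilon\ge\tfrac12.
\end{equation}

It remains to average over the balls $|u|\le R$ as $R\to\infty$. One of the cells has upper density at least $1/K$. Translating it by the negative of one of its points does not change this density and, by \eqref{eq:cell}, produces a set of almost periods. As $\theta\ge0$, \eqref{eq:half} shows that the upper limit of the averages of $\theta$ is at least $1/(2K)$.

These averages can also be computed directly. The integral of $\theta$ over $|u|\le R$ is $O(R^{\operatorname{rank}\Lambda})$, so they would tend to zero if the discrete group $\Lambda$ had rank less than $r$. Hence, \emph{$\Lambda$ is a lattice of full rank}. The averages then tend to $s^{-r/2}/\vol(E/\Lambda)$, and we conclude that
\begin{equation}
 \vol(E/\Lambda)\le2Ks^{-r/2}\le K.
\end{equation}
By \eqref{eq:K}, $\log\det\Lambda=2\log\vol(E/\Lambda)\le B$. This completes the proof of \eqref{eq:main}.

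\section{Charge lattices}\label{sec:lattices}

\subsection{Locality}

We call a spectrum \emph{local} if $\lambda\cdot Q\in\ZZ$ for all $\lambda\in\Lambda$ and $Q\in\Gamma$. The state space of a unitary conformal field theory with a unique vacuum is local. This is a standard consequence of the Knizhnik--Zamolodchikov equations \cite{KZ}, which we recall.

Let $Y(z,\bar z)$ be the field of the extremal state of charge $\lambda$, where $z$ is now the worldsheet coordinate. By \eqref{eq:norm}, this state is annihilated by $L'_{-1}$ and $\bar L'_{-1}$. Therefore,
\begin{equation}
 \partial Y={:}\lambda_LJ(z)\,Y{:}\,,\qquad\bar\partial Y={:}\lambda_R\bar J(\bar z)\,Y{:}\,.
\end{equation}
Between primaries $w\in\MM_Q$ and $w'\in\MM_{Q+\lambda}$, only the zero modes of the currents contribute, so
\begin{equation}\label{eq:KZ}
 \langle w',Y(z,\bar z)w\rangle=C_{w',w}\,z^{\lambda_LQ_L}\,\bar z^{\lambda_RQ_R}.
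\end{equation}
The commutators of $Y$ with the current modes determine $Yw$ from these matrix elements. In a unitary theory with a unique vacuum, a non-zero field annihilates no non-zero state. For $w\neq0$, some $C_{w',w}$ is thus non-zero, and single-valuedness of \eqref{eq:KZ} gives $\lambda\cdot Q\in\ZZ$.

\subsection{Quantisation and the index}

Consider a local spectrum with maximal currents. By Section~\ref{sec:maximal}, $\Lambda$ is a lattice of full rank, and locality gives $\Lambda\subseteq\Gamma\subseteq\Lambda^*$. The group $D=\Lambda^*/\Lambda$ has order $\det\Lambda$.

The right-hand side of \eqref{eq:poisson} is now $\Lambda$-periodic in $u$. Letting $s\to\infty$ shows that $\chi_Q$ depends only on the class of $Q$ in $D$. Comparing the Fourier coefficients of the two sides of \eqref{eq:poisson} on $E/\Lambda$ then gives
\begin{equation}
 \chi_Q\bigl(\tfrac1a,\tfrac1b\bigr)=\frac1{\sqrt{|D|}}\sum_{\gamma\in D}e^{-2\pi\ii\gamma\cdot Q}\chi_\gamma(a,b),\qquad Q\in\Lambda^*.
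\end{equation}
As $a=b\to\infty$, the term with $\gamma=0$ dominates, because no other class contains a primary of coset weights $(0,0)$. Hence $\MM_Q\neq0$ for every $Q\in\Lambda^*$. We have shown that \emph{a local spectrum with maximal currents satisfies}
\begin{equation}\label{eq:index}
 \Gamma=\Lambda^*,\qquad\chi_{Q+\lambda}=\chi_Q\quad(\lambda\in\Lambda),\qquad[\Gamma:\Lambda]=\det\Lambda\le e^B.
\end{equation}

In particular, the zero modes of the currents generate the compact torus $E/\Lambda$. This supplies the charge quantisation assumed in \cite{HRR,MSS,HL} and removes the finite generation hypothesis from \cite[Sec.~3.1]{BOSW}. Moreover, there are only finitely many isometry classes of integral lattices of given rank and bounded non-zero determinant. Only finitely many charge lattices, up to isometry for $x\cdot y$, can therefore occur when $c$, $\bar c$, $N$ and $1/\delta$ are bounded.

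\subsection{Examples}

Let $\mathsf{B}_R=\bigoplus_{Q\in\Gamma_R}\FF_Q$ be the compact boson of radius $R$, where
\begin{equation}
 \Gamma_R=\Bigl\{\tfrac1{\sqrt2}\bigl(\tfrac pR+qR,\ \tfrac pR-qR\bigr):p,q\in\ZZ\Bigr\}.
\end{equation}
Suppose that $R^2$ is irrational and that we retain only the holomorphic current. An extremal state must then have $p/R=qR$, so $\Lambda=0$. The maximality hypothesis in \eqref{eq:main} is thus necessary, although \eqref{eq:approx} continues to hold.

Next, take the diagonal $\mathrm{SU}(2)$ Wess--Zumino--Witten model of level $k$, with its two Cartan currents. These are maximal, and the charges are the vectors $\sqrt{2/k}\,(\mu,\bar\mu)$ with $\mu,\bar\mu\in\frac12\ZZ$ and $\mu-\bar\mu\in\ZZ$. They form a lattice of covolume $1/k$, so \eqref{eq:index} gives $[\Gamma:\Lambda]=k^2$. Since $c=\bar c=3k/(k+2)<3$, an upper bound on the central charges alone does not bound the index.

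Finally, we show that locality is needed in \eqref{eq:index}. Let $\mathsf{X}$ be the tensor product of four Ising models, so that $c=\bar c=2$. Let $\mathsf{V}_h$ be the Virasoro Verma module of central charge $2$ and weight $h$. It is unitary for $h>0$ and has character $e^{2\pi\ii\tau(h-1/24)}/\eta(\tau)$. The module
\begin{equation}
 \mathsf{Y}=\bigoplus_{Q\in\Gamma_1}\mathsf{V}_{Q_L^2/2+1/24}\otimes\mathsf{V}_{Q_R^2/2+1/24}
\end{equation}
therefore has the same modular invariant partition function as $\mathsf{B}_1$, but no vacuum. Vacuumless solutions of this type are discussed in \cite{Search}. It follows that
\begin{equation}
 \HH=(\mathsf{B}_R\otimes\mathsf{X})\oplus(\mathsf{B}_{R'}\otimes\mathsf{Y})
\end{equation}
is a spectrum with $c=\bar c=3$ and $n=\bar n=1$, the currents acting on the first factors. They are maximal, because neither $\mathsf{X}$ nor $\mathsf{Y}$ has a state of weights $(1,0)$ or $(0,1)$. The extremal lattice is $\Lambda=\Gamma_R$, in agreement with \eqref{eq:main}. However, $\Gamma=\Gamma_R\cup\Gamma_{R'}$ is contained in no lattice when $R'/R$ is irrational.

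\end{document}
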